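\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Sharp regularity for free transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local minima of the free transmission functional, whose two phases are governed by different matrices $A_+$ and $A_-$. We find the optimal modulus of continuity when the matrices are nearly proportional, with a threshold that depends only on dimension. Minima are Lipschitz if the data are Dini continuous. They lose at most a factor $\sqrt{\log(1/r)}$ if the latent heat coefficient is merely bounded. This loss occurs in every dimension $n\ge3$, for every pair of non-proportional constant matrices. For large jumps and $n\ge7$, we construct minima that are homogeneous of degree less than one.
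\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a diffusion process passes from one material to another, the equation changes and a flux law holds on the interface. In a composite, the interface is part of the data. In a change of state, such as a solid melting in an anisotropic fluid, it is the zero level set of the temperature and must be found together with the solution. Amaral and Teixeira \cite{AT} proposed a variational model for the second situation, which they called a free transmission problem. This paper concerns the optimal regularity of its solutions.

\medskip

Let $\Omega\subset\R^n$, $n\ge3$, be bounded and open. Let $A_\pm(x)$ be symmetric matrices with $\lambda\Id\le A_\pm\le\Lambda\Id$. Let $\lambda_\pm$ be constants, $\gamma$ a bounded Borel function and $f_\pm\in L^2(\Omega)$. The energy of \cite{AT} is
\begin{align*}
\mathcal F(v)={}&\int_{\{v>0\}}\Big\{\tfrac12\langle A_+\nabla v,\nabla v\rangle+\lambda_+\gamma+f_+v\Big\}\,dx\\
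&+\int_{\{v\le0\}}\Big\{\tfrac12\langle A_-\nabla v,\nabla v\rangle+\lambda_-\gamma+f_-v\Big\}\,dx .
\end{align*}
In \cite{AT}, $\lambda_+>\lambda_-$ and $\gamma$ is continuous and positive. Up to an additive constant, $2\mathcal F$ equals
\begin{equation}\tag{P}\label{P}
J(v)=\int\Big\{\langle A(x,v)\nabla v,\nabla v\rangle+Q\chi_{\{v>0\}}+2f_+v^+-2f_-v^-\Big\}\,dx .
\end{equation}
Here $Q=2(\lambda_+-\lambda_-)\gamma$ represents the latent heat, and $A(x,t)$ is $A_+(x)$ for $t>0$ and $A_-(x)$ for $t\le0$. A \emph{local minimum} is a function $u\in H^1(\Omega)$ that minimizes $J$ in every ball $B\subset\Omega$, among functions in $u+H_0^1(B)$.

The substitution $v\mapsto c_+v^+-c_-v^-$ multiplies $A_\pm$ by arbitrary positive constants. We therefore measure the jump between the media by
$$
\cK(x)=\frac{\text{largest eigenvalue of }A_-(x)^{-1}A_+(x)}{\text{smallest eigenvalue of }A_-(x)^{-1}A_+(x)} .
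$$
Let $\omega_A(r)$ be the supremum of $|A_\pm(x)-A_\pm(y)|$ over both signs and $|x-y|\le r$. Define $\omega_Q$ in the same way, and put
$$
\omega_f(r)=\sup_{B_s(x)\subset\Omega,\ s\le r}\ s\Big(\fint_{B_s(x)}f_+^2+f_-^2\Big)^{1/2}.
$$
We always assume that $\omega_A(0^+)=0$ and $\omega_f(1)<\infty$. If $f_\pm\in L^q$ with $q\ge n$, then $\omega_f(r)\le Cr^{1-n/q}$. The Dini integrals of these moduli are
$$
D_A(r)=\int_r^1\omega_A(s)\frac{ds}s,\quad D_Q(r)=\int_r^1\omega_Q(s)\frac{ds}s,\quad D_f(r)=\int_r^1\omega_f(s)\frac{ds}s .
$$
A constant is \emph{dimensional} if it depends only on $n$. It is \emph{universal} if it depends only on $n,\lambda,\Lambda,\|Q\|_\infty,\omega_A,\omega_f$ and $\Omega$.

\medskip

If $A_+=A_-=\Id$ and $f_\pm=0$, minima are Lipschitz for every bounded positive $\gamma$, thanks to the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. See also \cite{DT}, and \cite{DEST} for a single H\"older continuous matrix. The substitution above extends this to proportional constant matrices. Moreira and Shrivastava \cite{MS} used it to obtain $C^{0,1^-}$ estimates for continuous scalar coefficients.

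For non-proportional matrices the monotonicity formula loses its sharp exponent in general, as Soave and Terracini showed \cite{ST}. The main theorem of \cite{AT} gives, for each $\alpha<1$, a number $\eps(\alpha)$ such that minima are $C^{0,\alpha}$ when $\|A_+-A_-\|_{L^2}\le\eps(\alpha)$. A quasilinear version is in \cite{Sh}. In the plane, Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz bounds for two arbitrary operators. They also noted that in $\R^3$ there are homogeneous solutions of degree less than one for a specially chosen free boundary condition. To our knowledge, it was not known in any dimension $n\ge3$ whether minima of \eqref{P} are Lipschitz for non-proportional constant matrices, however close.

\medskip

Our first result, Theorem \ref{main}, provides a dimensional $\eps_*>0$ such that, if $\cK\le1+\eps_*$, local minima satisfy
\begin{equation}\label{intro}
|u(x)-u(y)|\le C\,r\,e^{C_0D_A(r)}\Big(1+\sqrt{D_Q(r)}+D_f(r)\Big),\qquad r=|x-y| .
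\end{equation}
Thus one threshold serves for all exponents $\alpha<1$, and minima are Lipschitz when the three Dini integrals converge. The proof occupies Sections \ref{S2}--\ref{S4}. It follows the dichotomy scheme of De Silva and Savin \cite{DS1,DS2}: where the gradient is large, either it decays or the solution is flat. Improvement of flatness for two-phase problems is known in the viscosity setting \cite{AM,DFS,CDS}. We prove a variational version that allows rough data and is linear in the errors. This linearity is what produces the square root in \eqref{intro}.

\medskip

The term $\sqrt{D_Q}$ has no counterpart in \cite{ACF}, but it cannot be removed. In Section \ref{S5} we show that it is attained in every dimension $n\ge3$, for every pair of non-proportional constant matrices (Theorem \ref{sharp}). In particular, for constant matrices and $f_\pm=0$, minima are Lipschitz for all continuous positive $\gamma$ \emph{if and only if} $A_+$ is a multiple of $A_-$.

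\medskip

In Section \ref{S6} we show that the bound on the jump cannot be dropped either. For $n\ge7$, Theorem \ref{seven} gives constant matrices with $\cK<8$ and a minimum that is homogeneous of degree $\alpha<1$. Theorem \ref{high} shows that, as $n\to\infty$, both $\cK-1$ and $\alpha$ can be made arbitrarily small. The examples in Theorem \ref{seven} are built from deformations of one-phase cones with $O(3)\times O(4)$ symmetry. The first singular one-phase minimizer is due to De Silva and Jerison \cite{DJ}. Stability and minimality of one-phase cones with $O(k)\times O(l)$ symmetry were studied by Firester, Tsiamis and Wang \cite{FTW1,FTW2}. We do not use these results. Minimality is checked by hand with an explicit calibration, in the spirit of \cite{ABD}.

One case is left open. We do not know whether minima with constant data and a large jump are Lipschitz when $3\le n\le6$.

\section{Two-plane solutions and linearization}\label{S2}

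For a pair of matrices $M_\pm$ we write $M(t)=M_+$ if $t>0$ and $M(t)=M_-$ if $t\le0$. The first lemma rewrites the energy in terms of the deviation from a flat solution.

\begin{lemma}\label{null}
Let $\ell$ be affine, with $\nabla\ell=\nu$ and $|\nu|=1$. Let $w=\ell+\tau$ and $\tilde w=\ell+\tilde\tau$ belong to $H^1(B_1)$, with $\tau-\tilde\tau\in H^1_0(B_1)$.
\begin{enumerate}
\item[(a)] If $g$ is bounded and $\partial_\nu g=0$, then $\int_{B_1} g\chi_{\{w>0\}}(1+\partial_\nu\tau)$ does not change when $(w,\tau)$ is replaced by $(\tilde w,\tilde\tau)$.
\item[(b)] $|\{w>0\}\triangle\{\tilde w>0\}|\le\int_{B_1}(|\nabla\tau|+|\nabla\tilde\tau|)$.
\item[(c)] If $M_\pm$ are constant symmetric matrices and $q=\langle(M_+-M_-)\nu,\nu\rangle$, then the same replacement does not change
$$
\int_{B_1}\langle M(w)\nabla w,\nabla w\rangle+q\chi_{\{w>0\}}-\langle M(w)\nabla\tau,\nabla\tau\rangle .
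$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w^\pm-\tilde w^\pm\in H^1_0(B_1)$. The integrand in (a) is $\partial_\nu(gw^+)$. The integrand in (c) is
$$
2\langle M_+\nu,\nabla w^+\rangle-2\langle M_-\nu,\nabla w^-\rangle-\langle M_-\nu,\nu\rangle .
$$
This proves (a) and (c). For (b), apply (a) with $g=1$ to $\max(w,\tilde w)$ and $\min(w,\tilde w)$.
\end{proof}

Next we identify the limit of normalized deviations.

\begin{lemma}\label{lin}
Let $M^j_\pm\to M_\pm$ be constant positive definite symmetric matrices. Let $\eps_j\to0$, and let $G_j\to G$ in $L^2(B_1;\R^n)$. Let $\ell_j$ be affine functions with unit gradients, converging pointwise to $\ell$, where $\ell\equiv\pm\infty$ is allowed. Put
$$
I_j(\psi)=\int_{B_1}\langle M^j(\ell_j+\eps_j\psi)\nabla\psi,\nabla\psi\rangle-2\chi_{\{\ell_j+\eps_j\psi>0\}}\langle G_j,\nabla\psi\rangle .
$$
Suppose that $\phi_j\rightharpoonup\phi$ in $H^1(B_1)$, and that $I_j(\phi_j)\le I_j(\psi_j)+o(1)$ for every bounded sequence $\psi_j\in\phi_j+H^1_0(B_1)$. Then, along a subsequence, $\phi_j\to\phi$ in $H^1_\loc(B_1)$, and
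$$
\dv(M(\ell)\nabla\phi)=\dv(\chi_{\{\ell>0\}}G)\quad\text{in }B_1 .
$$
\end{lemma}

\begin{proof}
Let $I(\psi)=\int\langle M(\ell)\nabla\psi,\nabla\psi\rangle-2\chi_{\{\ell>0\}}\langle G,\nabla\psi\rangle$. The set $\{\ell=0\}$ is null. Hence, along any sequence bounded in $H^1$, the functions $M^j(\cdot)$ and $\chi_{\{\cdot>0\}}$ appearing in $I_j$ converge, boundedly and in measure, to those in $I$.

Pass to a subsequence for which $|\nabla\phi_j|^2dx$ converges weakly to a measure $\mu$. Fix $s<t<1$ with $\mu(\partial B_s)=0$, and fix $\psi\in\phi+H_0^1(B_s)$. Take a cut-off function $\zeta$ supported in $B_t$ and equal to $1$ on $B_s$. We test with $\psi_j=\zeta\psi+(1-\zeta)\phi_j$. Since $\phi_j\to\phi$ in $L^2$,
$$
\limsup_j I_j(\phi_j;B_s)\le I(\psi;B_s)+C\mu(\overline{B_t}\setminus B_s)+C\int_{B_t\setminus B_s}(|\nabla\phi|^2+|G|^2).
$$
The last two terms vanish as $t\downarrow s$. On the other hand, expanding around $\phi$ gives
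$$
I_j(\phi_j;B_s)\ge I(\phi;B_s)+c\int_{B_s}|\nabla(\phi_j-\phi)|^2+o(1).
$$
So $\phi$ minimizes $I$ in $B_s$. The choice $\psi=\phi$ gives strong convergence.
\end{proof}

The last ingredient is the standard estimate for a flat interface, compare \cite{LN}.

\begin{lemma}\label{flat}
Let $M_\pm$ and $\ell$ be as in Lemma \ref{lin}, and let $\nu$ be a unit vector, equal to $\nabla\ell$ if $\ell$ is finite. Let $h\in H^1(B_1)$ solve $\dv(M(\ell)\nabla h)=0$. Then there are $\zeta\in\R^n$ and $\beta\in\R$ such that
\begin{equation}\label{trans}
\langle M_+(\zeta+\beta\nu),\nu\rangle=\langle M_-\zeta,\nu\rangle,\qquad|\zeta|+|\beta|\le C\|\nabla h\|_{L^2(B_1)},
\end{equation}
and
$$
|\nabla h(x)-\zeta-\beta\chi_{\{\ell>0\}}\nu|\le C|x|\,\|\nabla h\|_{L^2(B_1)}\quad\text{a.e. in }B_{1/2}.
$$
The constant $C$ depends only on $n$ and the ellipticity constants of $M_\pm$.
\end{lemma}

\begin{proof}
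Let $D'$ denote derivatives orthogonal to $\nu$, and let $N=\langle M(\ell)\nabla h,\nu\rangle$. By difference quotients, $(D')^kh\in H^1_\loc$ for all $k$. The equation expresses $\partial_\nu N$ through $\nabla D'h$, so $(D')^kN\in H^1_\loc$ as well. By Sobolev's inequality in the tangential variables and in the normal variable separately, all these functions are locally bounded.

Now $\nabla h$ is a linear function of $(D'h,N)$, with bounded coefficients that depend only on $x\cdot\nu$. Hence $\nabla D'h$ is locally bounded, and then so is $\nabla N$. Thus $D'h$ and $N$ are Lipschitz in $B_{1/2}$. All the bounds are independent of the position of the interface. Take $\zeta$ with tangential part $D'h(0)$, and choose its normal part and $\beta$ so that both sides of the equality in \eqref{trans} are $N(0)$.
\end{proof}

\section{Improvement of flatness}\label{S3}

In this section $u$ is a local minimum of \eqref{P}, the balls $B_r\subset\Omega$ are centered at the origin, and
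\begin{equation}\label{norm}
A_-(0)=\Id,\qquad\Id\le A_+(0)\le2\Id .
\end{equation}
For $p\ne0$ with $|p|^2\ge2\|Q\|_\infty$, define $\kappa(p)\in[\frac12,2]$ by
\begin{equation}\label{kappa}
\kappa(p)^2\langle A_+(0)p,p\rangle-|p|^2=Q(0).
\end{equation}
Then $\kappa(p)(p\cdot x)^+-(p\cdot x)^-$ is a two-plane solution of the frozen problem. We measure the distance from $u$ to it by
$$
\cE(r,p)=\Big(\fint_{B_r}\Big|\nabla w_p-\frac p{|p|}\Big|^2\Big)^{1/2},\qquad w_p=\frac1{|p|}\Big(\frac{u^+}{\kappa(p)}-u^-\Big).
$$
We also put
$$
E(r)=\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2},\qquad \eta(r,a)=\omega_A(r)+\frac{\omega_Q(r)}{a^2}+\frac{\omega_f(r)}a .
$$

\begin{lemma}\label{improve}
There are dimensional constants $\rho,\delta\in(0,\frac14)$ and $C_1$, with $C_1\delta\le\frac14$, for which the following holds. Suppose that $p\neq0$, $\eps>0$ and
$$
|p|^2\ge8\|Q\|_\infty,\qquad\cE(r,p)\le\eps\le\delta,\qquad\eta(r,|p|)\le\delta\eps .
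$$
Then there is $p'$ with $|p'-p|\le C_1\eps|p|$ and $\cE(\rho r,p')\le\eps/2$.
\end{lemma}

\begin{proof}
The constants $\rho$ and $C_1$ will be fixed below. Suppose that no $\delta$ works. After the rescaling $u(rx)/r$, we have a sequence of counterexamples with $r=1$, $\eps_j\to0$ and $\eta_j/\eps_j\to0$. We drop the index $j$ when possible.

Write $w=w_p$, $\kappa=\kappa(p)$ and $\nu_j=p/|p|$. Put $M_+^j=\kappa^2A_+(0)$ and $M^j_-=\Id$; their eigenvalues lie in $[\frac14,3]$. Let $\ell_j$ be the affine function with gradient $\nu_j$ and the same mean as $w$. Then $\phi_j=(w-\ell_j)/\eps_j$ is bounded in $H^1(B_1)$ by a dimensional constant.

Take a bounded sequence $\psi_j\in\phi_j+H^1_0(B_1)$. Put $\tilde w=\ell_j+\eps_j\psi_j$ and $v=|p|(\kappa\tilde w^+-\tilde w^-)$. Then $v$ is a competitor for $u$. By \eqref{kappa}, with $q$ as in Lemma \ref{null}(c),
\begin{align*}
\frac{J(v)}{|p|^2}={}&\int\langle M^j(\tilde w)\nabla\tilde w,\nabla\tilde w\rangle+q\chi_{\{\tilde w>0\}}\\
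&+\int\langle R(x,\tilde w)\nabla\tilde w,\nabla\tilde w\rangle+g\chi_{\{\tilde w>0\}}+\frac2{|p|}(\kappa f_+\tilde w^+-f_-\tilde w^-),
\end{align*}
where $|R_\pm|+|g|\le C\eta_j$ and $\|f_\pm\|_{L^2}\le C\eta_j|p|$.

Substitute $\nabla\tilde w=\nu_j+\eps_j\nabla\psi_j$ in the second line. When $\tilde w$ is replaced by $w$, that line changes by at most
$$
C\eta_j\big(|\{w>0\}\triangle\{\tilde w>0\}|+\eps_j\big)\le C\eta_j\eps_j=o(\eps_j^2),
$$
by Lemma \ref{null}(b). By Lemma \ref{null}(c), the first line equals $\eps_j^2I_j(\psi_j)$ plus a term independent of $\psi_j$, where $G_j=0$. So Lemma \ref{lin} applies along a subsequence. We obtain $M^j_\pm\to M_\pm$, $\nu_j\to\nu$, $\ell_j\to\ell$ and $\phi_j\to h$ in $H^1_\loc$, with $\dv(M(\ell)\nabla h)=0$.

Let $\zeta,\beta$ be given by Lemma \ref{flat}, and put $p'=|p|(\nu_j+\eps_j\zeta)$. This fixes $C_1$. Write $\kappa(p')=\kappa(1+\eps_j\beta_j)$. Equation \eqref{kappa} for $p$ and $p'$ gives
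$$
(1+\eps_j\beta_j)^2\langle M_+^j(\nu_j+\eps_j\zeta),\nu_j+\eps_j\zeta\rangle-|\nu_j+\eps_j\zeta|^2=\langle M^j_+\nu_j,\nu_j\rangle-1 .
$$
Comparing the first order terms with \eqref{trans}, we find $\beta_j\to\beta$. Moreover,
$$
\nabla w_{p'}-\frac{p'}{|p'|}=\frac{|p|}{|p'|}\Big(\frac{\nu_j+\eps_j\nabla\phi_j}{1+\eps_j\beta_j\chi_{\{w>0\}}}-\nu_j-\eps_j\zeta\Big).
$$
After division by $\eps_j$, this converges in $L^2(B_\rho)$ to $\nabla h-\zeta-\beta\chi_{\{\ell>0\}}\nu$. Therefore $\lim\cE(\rho,p')/\eps_j\le C\rho$, with $C$ dimensional. Choosing $\rho$ so that $C\rho\le\frac14$ gives a contradiction.
\end{proof}

The smallness of the jump is used only in the next lemma.

\begin{lemma}\label{dich}
There are dimensional constants $\theta,\eps_*\in(0,1)$ for which the following holds. Suppose that $A_+(0)\le(1+\eps_*)\Id$, that $E=E(r)>0$, and that
$$
\omega_A(r)+\|Q\|_\infty E^{-2}+\omega_f(r)E^{-1}\le\eps_* .
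$$
Then either $E(\theta r)\le E/2$, or there is $p$ with $E/4\le|p|\le E$ and $\cE(\theta r,p)\le\delta$.
\end{lemma}

\begin{proof}
Let $h$ be the harmonic replacement of $u$ in $B_r$. By minimality and Poincar\'e's inequality,
$$
\fint_{B_r}|\nabla(u-h)|^2=\fint_{B_r}(|\nabla u|^2-|\nabla h|^2)\le C\eps_*E^2 .
$$
Put $p=\nabla h(0)$, so that $|p|\le E$. Choosing first $\theta$ and then $\eps_*$ small, we get
$$
\Big(\fint_{B_{\theta r}}|\nabla u-p|^2\Big)^{1/2}\le C\big(\theta+\theta^{-n/2}\sqrt{\eps_*}\big)E\le\frac{\delta E}{10}.
$$
If $|p|<E/4$, the first alternative holds. Otherwise $|\kappa(p)-1|\le C\eps_*$, and the second one holds for small $\eps_*$.
\end{proof}

\section{Small jumps and the sharp modulus of continuity}\label{S4}

\begin{theorem}[Sharp regularity]\label{main}
Assume that $\cK\le1+\eps_*$ in $\Omega$, where $\eps_*=\eps_*(n)$ is given by Lemma \ref{dich}. Let $\Omega'\Subset\Omega$. Then every local minimum $u$ of \eqref{P} satisfies
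$$
|u(x)-u(y)|\le C\big(1+\|\nabla u\|_{L^2(\Omega)}\big)\,r\,\Phi(r)
$$
for $x,y\in\Omega'$ with $r=|x-y|\le r_*$, where
$$
\Phi(r)=e^{C_0D_A(r)}\Big(1+\sqrt{D_Q(r)}+D_f(r)\Big).
$$
Here $C_0=C_0(n,\lambda,\Lambda)$, and $C,r_*>0$ depend only on $\Omega'$ and universal quantities.
\end{theorem}

\begin{proof}
It is enough to prove that
\begin{equation}\label{morrey}
\Big(\fint_{B_r(x_0)}|\nabla u|^2\Big)^{1/2}\le C\big(1+\|\nabla u\|_{L^2(\Omega)}\big)\Phi(r)
\end{equation}
for $x_0\in\Omega'$ and small $r$. Indeed, $\omega_A(0^+)=0$, while $\omega_Q$ and $\omega_f$ are bounded. Hence $\Phi(2^{-k}r)\le C(1+k)2^{k/2}\Phi(r)$ for small $r$. Summing Poincar\'e's inequality over dyadic balls then gives the theorem.

Make an affine change of variables and multiply $u^+$ by a constant, so that $x_0=0$, \eqref{norm} holds, and $A_+(0)\le(1+\eps_*)\Id$. This replaces each modulus $\omega(s)$ by at most $C\omega(Cs)$, which only affects the constants.

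Put $\sigma=\min(\eps_*,\delta^2)/3$. Choose $R\le\rho$ with $B_R\subset\Omega$ and $\omega_A(R)\le\sigma$. Choose a universal $m_0\ge1$ such that $2\|Q\|_\infty a^{-2}\le\sigma$ and $\omega_f(R)a^{-1}\le\sigma$ for all $a\ge m_0/8$. Now fix $r<R$, and let
$$
m=m_0+E(R)+\sqrt{D_Q(r)}+D_f(r).
$$
We claim that $E(r)\le Cm\,e^{CD_A(r)}$ with $C$ dimensional. This implies \eqref{morrey}.

We may assume $E(r)>m$. Let $s\in(r,R)$ be the first radius above $r$ with $E(s)=m$. If $r\ge\theta s$, then $E(r)\le\theta^{-n/2}m$ and we are done. Otherwise $E(\theta s)>m$, and Lemma \ref{dich} gives $p_0$ with $m/4\le|p_0|\le m$ and $\cE(\theta s,p_0)\le\delta$.

Put $r_k=\rho^k\theta s$, and let $K$ be the last index with $r_K\ge r$. For $k\le K$ we construct vectors $p_k$ and numbers $\eps_k$ such that, with $a_k=|p_k|$ and $\eta_k=\eta(r_k,a_k)$,
$$
a_k\ge m/4,\qquad\cE(r_k,p_k)\le\eps_k\le\delta,\qquad\eta_k\le\delta\eps_k .
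$$
Start with $\eps_0=\delta$. Given $p_k$ with $k<K$, take $p_{k+1}$ from Lemma \ref{improve}. Then $a_{k+1}\ge m/8$, so $\eta_{k+1}\le\delta^2$, and we can put
$$
\eps_{k+1}=\max\{\eps_k/2,\ \eta_{k+1}/\delta\}.
$$
Finally, $m<E(r_{k+1})\le2a_{k+1}(1+\eps_{k+1})\le4a_{k+1}$, which closes the induction.

The numbers $b_k=\eps_ka_k$ satisfy
$$
|a_{k+1}-a_k|\le C_1b_k,\qquad b_{k+1}\le\tfrac58b_k+\delta^{-1}\eta_{k+1}a_{k+1}.
$$
Summing, we obtain
$$
a_{k+1}\le Cm+C\sum_{j\le k}\Big(\omega_A(r_j)a_j+\frac{\omega_Q(r_j)}{a_j}+\omega_f(r_j)\Big).
$$
For a nondecreasing $\omega$ we have $\sum_{j\le K}\omega(r_j)\le\int_r^1\omega(s)\,ds/s$. Since $a_j\ge m/4$, the last two terms contribute at most $C(D_Q(r)/m+D_f(r))\le Cm$. The discrete Gronwall inequality now gives $a_K\le Cm\,e^{CD_A(r)}$. Since $E(r)\le CE(r_K)\le Ca_K$, the claim follows.
\end{proof}

\begin{corollary}\label{cor}
Assume $\cK\le1+\eps_*$, and let $u$ be a local minimum of \eqref{P}.
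\begin{enumerate}
\item[(i)] If $f_\pm\in L^n$, then $u\in C^{0,\alpha}_\loc(\Omega)$ for every $\alpha<1$.
\item[(ii)] If $A_\pm$ are Dini continuous and $f_\pm\in L^q$ with $q>n$, then $u$ has local modulus of continuity $Cr\sqrt{\log(1/r)}$.
\item[(iii)] If, in addition to the assumptions in {\rm(ii)}, $\gamma$ is Dini continuous, then $u$ is locally Lipschitz.
\end{enumerate}
\end{corollary}

\begin{proof}
We always have $D_A(r)=o(\log\frac1r)$ and $D_Q(r)+D_f(r)=O(\log\frac1r)$. In (ii), $D_A$ and $D_f$ are bounded. In (iii), so is $D_Q$.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 7.1]{AT} is $\|A_+-A_-\|_{L^2(\Omega')}\le\eps$. Suppose that $\cK>1+\eps_*$ at some point of $\Omega'$. Then $|A_+-A_-|\ge c$ on a ball around that point, whose radius is determined by $\omega_A$. So this hypothesis implies ours in $\Omega'$, for an $\eps$ that does not depend on $\alpha$. The Dini condition on $A_\pm$ in (iii) cannot be weakened to continuity, even for linear equations \cite{JMV}.
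\end{remark}

\section{Optimality of the estimate}\label{S5}

We now show that an oscillation of $\gamma$, repeated at every scale, can make the slope of a flat minimum grow without bound.

\begin{theorem}[Optimality]\label{sharp}
Let $n\ge3$, $\lambda_+>\lambda_-$ and $f_\pm=0$. Let $A_\pm$ be constant and not proportional. Let $\omega:(0,1]\to(0,\infty)$ be concave and nondecreasing, with $\omega(\rho t)/\omega(t)\to1$ as $t\to0$ for each $\rho\in(0,1)$.

Then there exist $\gamma$, with $\frac12\le\gamma\le\frac32$ and $|\gamma(x)-\gamma(y)|\le C\omega(|x-y|)$, and a local minimum $u$ in a neighborhood of a point $z_\infty$, such that for all small $r$
$$
\osc_{B_r(z_\infty)}u\ge c\,r\Big(\int_r^1\omega(s)\frac{ds}s\Big)^{1/2}.
$$
\end{theorem}

A constant $\omega$ shows that Corollary \ref{cor}(ii) is sharp. The choice $\omega(t)=1/\log(e^2/t)$ gives a continuous positive $\gamma$ and a minimum that is not Lipschitz.

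We first normalize. After a linear change of variables both matrices are diagonal. Write $x=(x',x_n)$. Since $n\ge3$, we can order the coordinates so that the blocks $A'_\pm$ acting on $x'$ are not proportional. Multiplying $J$, $u^+$ and $u^-$ by constants, we may assume that $A_\pm e_n=e_n$ and $Q=\gamma$.

\begin{lemma}\label{special}
There are a function $g$ on $\R^{n-1}\setminus\{0\}$, which is smooth, even and $0$-homogeneous, and a function $\phi_*\in H^1_\loc(\R^n)$, even in $x'$, such that
\begin{gather}
\dv(A(x_n)\nabla\phi_*)=\tfrac12\partial_n\big(g(x')\chi_{\{x_n>0\}}\big),\label{eqstar}\\
\rho^{-1}\phi_*(\rho x)=\phi_*(x)+x_n\log(1/\rho)\quad\text{for all }\rho>0.\label{scale}
\end{gather}
\end{lemma}

\begin{proof}
The half-space Poisson kernels of the two operators are
$$
P_\pm(y,t)=c_\pm\,t\,\big(\langle(A'_\pm)^{-1}y,y\rangle+t^2\big)^{-n/2},\qquad y\in\R^{n-1},\ t>0,
$$
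with $c_\pm>0$. Put $k_\pm(y)=c_\pm\langle(A'_\pm)^{-1}y,y\rangle^{-n/2}$. These two even functions are linearly independent on $S^{n-2}$. So there is an even, $1$-homogeneous function $H$, smooth away from $0$, with $\int_{S^{n-2}}k_\pm H=\pm1$. For $\pm x_n>0$ define
$$
\phi_*(x)=\int_{\R^{n-1}}\Big(P_\pm(x'-y,|x_n|)-|x_n|\,k_\pm(y)\chi_{\{|y|>1\}}\Big)H(y)\,dy .
$$
The expression in parentheses is $O(|y|^{-n-1})$ at infinity, so the integral converges. In each half-space, $\phi_*$ solves the corresponding equation and has trace $H$. It is smooth up to the boundary away from $0$.

For $\rho<1$, a change of variables gives
$$
\rho^{-1}\phi_*(\rho x)-\phi_*(x)=|x_n|\int_{1<|y|<1/\rho}k_\pm H\,dy=x_n\log(1/\rho).
$$
This proves \eqref{scale}. It follows that $|\nabla\phi_*|\le C(1+|\log|x||)$, and that
$$
g(x')=2\big(\partial_n\phi_*(x',0^+)-\partial_n\phi_*(x',0^-)\big)
$$
is $0$-homogeneous. With this $g$, \eqref{eqstar} holds.
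\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Replacing $\omega$ by a small multiple, we may assume $\omega(1)\|g\|_\infty\le\frac12$. Put $g(0)=0$ and
$$
\gamma(x)=1+\omega(|x'|)\,g(x').
$$
By concavity of $\omega$, this function has modulus of continuity $C\omega$.

Let $z$ be a point of the $x_n$-axis, let $r<1$ and $a\ge1$, and let $u$ be a local minimum in $B_r(z)$ that is even in $x'$. Put $\kappa=\sqrt{1+a^{-2}}$ and $\eta=\omega(r)/a^2$. Define $w$ and $\phi$ in $B_1$ by
$$
w(y)=\frac1{ar}\Big(\frac{u^+}\kappa-u^-\Big)(z+ry)=y_n+\eta\,\phi(y).
$$
By parts (a) and (c) of Lemma \ref{null}, $\phi$ minimizes, for its boundary values,
\begin{equation}\label{Ieta}
\int_{B_1}\langle M(y_n+\eta\psi)\nabla\psi,\nabla\psi\rangle-\frac{\omega(r|y'|)}{\omega(r)}\,g(y')\chi_{\{y_n+\eta\psi>0\}}\partial_n\psi ,
\end{equation}
where $M_+=\kappa^2A_+$ and $M_-=A_-$.

If $\phi$ vanishes on $\partial B_1$, comparison with $\psi=0$ shows that
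\begin{equation}\label{good}
\|\phi-\phi_*\|_{H^1(B_1)}\le K_0,
\end{equation}
with $K_0\ge1$ independent of $z,r,a$. In general, we call the triple $(z,r,a)$ \emph{good} for $u$ if \eqref{good} holds.

\smallskip
\emph{Claim.} There are $\rho\in(0,\frac14)$ and $\bar r,\bar a>0$ with the following property. If $(z,r,a)$ is good, $r\le\bar r$ and $a\ge\bar a$, then there is a good triple $(\hat z,\rho r,\hat a)$ with
$$
|\hat z-z|\le r/4,\qquad \hat a^2\ge a^2+L\,\omega(r),\qquad\text{where }L=\log(1/\rho).
$$

We fix $\rho$ below. Suppose that the claim fails along a sequence with $r\to0$ and $a\to\infty$. Lemma \ref{lin} applies to \eqref{Ieta}, with $G=\frac12ge_n$. By \eqref{eqstar}, along a subsequence $\phi\to\phi_*+h$ in $H^1_\loc(B_1)$, where
$$
\dv(A(y_n)\nabla h)=0,\qquad\|h\|_{H^1(B_1)}\le K_0 .
$$
We apply Lemma \ref{flat} to $h$. Since $A_\pm e_n=e_n$, the number $\beta$ in \eqref{trans} is zero. Since $h$ is even in $y'$, we have $\zeta=be_n$ for some $b\in\R$. Thus
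$$
|b|\le CK_0,\qquad\big\|\rho^{-1}\big(h(\rho y)-h(0)\big)-by_n\big\|_{H^1(B_1)}\le CK_0\rho .
$$
Fix $\rho$ so that $C\rho\le\frac12$ and $L\ge2CK_0$. Put
$$
\hat z=z-r\eta h(0)e_n,\qquad\hat a=a\big(1+(b+L)\eta\big).
$$
Then $\hat a^2\ge a^2+L\omega(r)$, and eventually $|\hat z-z|\le r/4$.

Mark with a hat the quantities attached to $(\hat z,\rho r,\hat a)$. We have $\hat\eta/\eta\to1$ and $\hat\kappa/\kappa=1+o(\eta)$. Therefore
$$
\hat w(y)=\big(1-(b+L)\eta+o(\eta)\big)\Big[y_n+\frac\eta\rho\Big(\phi\big(\rho y-\eta h(0)e_n\big)-h(0)\Big)\Big],
$$
where the term $o(\eta)$ is constant in each phase. By \eqref{scale},
$$
\hat\phi\longrightarrow\phi_*(y)+\rho^{-1}\big(h(\rho y)-h(0)\big)-by_n\quad\text{in }H^1(B_1).
$$
So the new triple is eventually good. This contradiction proves the claim.

\smallskip
Fix $r_0\le\bar r$ small and $a_0\ge\bar a$ large. Minimize $J$ in $B_{r_0}$ with boundary values $(1+a_0^2)^{1/2}x_n^+-a_0x_n^-$. A minimizer $u_1$ exists by the direct method, because $v\mapsto v^\pm$ is weakly continuous and $\gamma>0$. Its reflection $u_2(x)=u_1(-x',x_n)$ is also a minimizer, and
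$$
J(\max(u_1,u_2))+J(\min(u_1,u_2))=J(u_1)+J(u_2).
$$
Hence $u=\max(u_1,u_2)$ is a minimizer that is even in $x'$. The triple $(0,r_0,a_0)$ is good for $u$.

Iterating the claim gives good triples $(z_k,r_k,a_k)$ with $r_k=\rho^kr_0$ and
$$
a_k^2\ge L\sum_{j<k}\omega(r_j)\ge\int_{r_k}^{r_0}\omega(s)\frac{ds}s .
$$
The centers converge to a point $z_\infty$ with $|z_k-z_\infty|\le r_k/3$. Since $a_k\ge a_0$ is large, \eqref{good} shows that the corresponding $w$ is close to $y_n$ in $L^2(B_1)$. So its oscillation is at least $1$, and
$$
\osc_{B_{2r_k}(z_\infty)}u\ge\osc_{B_{r_k}(z_k)}u\ge a_kr_k .
$$
The theorem follows.
\end{proof}

\section{Large jumps and singular minima}\label{S6}

In this section the matrices are constant, and $Q\ge0$ is a constant. We begin with a single phase, in coordinates where its matrix is the identity.

For $(x,y)\in\R^k\times\R^l$, with $k,l\ge3$, put
$$
s=|x|,\qquad t=|y|,\qquad r=\sqrt{s^2+t^2},\qquad T=t^2/s^2 .
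$$
Given $\tau>0$, let $\cC=\{t^2<\tau s^2\}$ and $\cO=\{t^2>\tau s^2\}$. Let $\Gamma$ be their common boundary. Its unit normal pointing into $\cC$ is
$$
\nu=\frac{(\tau x,-y)}{t\sqrt{1+\tau}} .
$$

\begin{lemma}[Calibration]\label{calib}
Let $B$ be an ellipsoid centered at $0$. Let $p\in H^1(B)$ be positive in $\cC$, zero elsewhere, and smooth in $\overline\cC\setminus\{0\}$. Assume $f=\chi_\cC\Delta p\in L^2(B)$. Let $\psi$ be a positive homogeneous harmonic function near $\overline\cC\setminus\{0\}$.

Let $Y,Z$ be smooth vector fields on $\overline\cO\setminus\{s=0\}$. Assume that they are $O(1/s)$ in $B$, that their divergences are $O(1/s^2)$, and that in $B$
\begin{align}
&Y\cdot\nu=|\nabla p|,&&Z\cdot\nu\ge\partial_\nu\log\psi&&\text{on }\Gamma,\label{bc}\\
&\dv Y+Y\cdot Z\le0,&&\dv Z+|Z|^2\le0&&\text{in }\cO.\label{ric}
\end{align}
Put $R=|\nabla p-p\nabla\log\psi|^2$. Then every $v\ge0$ with $v-p\in H_0^1(B)$ satisfies
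$$
\int_B(|\nabla v|^2+2fv)-\int_B(|\nabla p|^2+2fp)\ge\int_{B\cap\cC\cap\{v=0\}}R-\int_{B\cap\cO\cap\{v>0\}}|Y|^2 .
$$
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(B\setminus\{s=0\})$, the divergence theorem gives
\begin{align*}
\int_\cC(\nabla p\cdot\nabla\zeta+f\zeta)&=-\int_\Gamma|\nabla p|\,\zeta,\\
\int_\cC|\nabla\zeta|^2&=\int_\cC|\nabla\zeta-\zeta\nabla\log\psi|^2-\int_\Gamma\zeta^2\partial_\nu\log\psi,\\
\int_\cO\dv(2\zeta Y+\zeta^2Z)&=\int_\Gamma(2\zeta Y+\zeta^2Z)\cdot\nu .
\end{align*}
The second line is Picone's identity. By \eqref{bc},
\begin{multline*}
\int_B(|\nabla\zeta|^2+2\nabla p\cdot\nabla\zeta+2f\zeta)\\
\ge\int_\cC|\nabla\zeta-\zeta\nabla\log\psi|^2+\int_\cO\big(|\nabla\zeta|^2-\dv(2\zeta Y+\zeta^2Z)\big).
\end{multline*}
Since $k\ge3$, such functions $\zeta$ are dense in $H^1_0(B)$, and $1/s\in L^2(B)$. Both sides are continuous in $H_0^1(B)$, by Hardy's inequality in the variable $x$. So we may take $\zeta=v-p$.

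The integrand over $\cC$ is nonnegative, and it equals $R$ a.e.\ on $\{v=0\}$. The integrand over $\cO$ vanishes a.e.\ on $\{v=0\}$. Elsewhere it equals
$$
|\nabla v-Y-vZ|^2-|Y|^2-2v(\dv Y+Y\cdot Z)-v^2(\dv Z+|Z|^2),
$$
which is at least $-|Y|^2$ by \eqref{ric}.
\end{proof}

We now glue two phases. For $z=(z_1,z_2)\in\R^k\times\R^l$, let
$$
\Omega_+=\{|z_2|<|z_1|\},\qquad\Omega_-=\{|z_1|<|z_2|\}.
$$
Take data $(\tau_+,p_+,\psi_+,Y_+,Z_+)$ as in Lemma \ref{calib} on $\R^k\times\R^l$. Take a second set $(\tau_-,p_-,\psi_-,Y_-,Z_-)$ on $\R^l\times\R^k$, with $p_-$ harmonic in its cone. We regard the scalars $p_\pm$, $R_\pm$, $|Y_\pm|^2$ as functions of $z$, through the maps
$$
(x,y)=(z_1,\sqrt{\tau_+}\,z_2)\qquad\text{and}\qquad(x,y)=(z_2,\sqrt{\tau_-}\,z_1)
$$
respectively. These maps send $\Omega_\pm$ to the corresponding cones $\cC$. They turn the Dirichlet integral into the energies of
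$$
A_+=\operatorname{diag}(\Id_k,\tau_+^{-1}\Id_l),\qquad A_-=\operatorname{diag}(\tau_-^{-1}\Id_k,\Id_l).
$$
For $\tau_\pm>1$ we have $\cK=\tau_+\tau_-$. Let $f_-=0$, and let $f_+$ be the function $f$ associated with $p_+$.

\begin{lemma}\label{glue}
Suppose that, in a ball $B$ centered at $0$,
\begin{equation}\label{match}
R_+-Q\ge|Y_-|^2\ \text{ in }\Omega_+,\qquad R_-+Q\ge|Y_+|^2\ \text{ in }\Omega_- .
\end{equation}
Then $u=p_+-p_-$ minimizes $J$ in $B$ for its boundary values.
\end{lemma}

\begin{proof}
Let $v-u\in H_0^1(B)$. Applying Lemma \ref{calib} to $v^+$ and to $v^-$, we get
\begin{align*}
J(v)-J(u)\ge{}&\int_{\Omega_+\cap\{v\le0\}}(R_+-Q)-\int_{\Omega_+\cap\{v<0\}}|Y_-|^2\\
&+\int_{\Omega_-\cap\{v\ge0\}}R_--\int_{\Omega_-\cap\{v>0\}}(|Y_+|^2-Q).
\end{align*}
Each line is nonnegative by \eqref{match}.
\end{proof}

A minimum remains a minimum if we add variables on which it does not depend, and extend $A_\pm$ by an identity block. To see this, discard the new derivatives of a competitor and integrate over slices. This does not change $\cK$.

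\medskip

Next we describe the homogeneous solutions. Let $0<\alpha<2$ and $\beta=\alpha+k-2$. The function $s^\alpha\varphi(T)$ is harmonic if
\begin{equation}\label{ode}
4T(1+T)\varphi''+\big(2l-(2\alpha+2\beta-4)T\big)\varphi'+\alpha\beta\varphi=0 .
\end{equation}
The regular solution with $\varphi(0)=1$ is $\varphi(T)={}_2F_1(-\frac\alpha2,-\frac\beta2;\frac l2;-T)$. By Euler's integral formula,
\begin{equation}\label{euler}
\mu(T):=-\varphi'(T)=\frac{\alpha\beta}{2l}\int_0^1(1+T\xi)^{\beta/2-1}\,d\pi(\xi),
\end{equation}
where $\pi$ is the Beta distribution with parameters $1-\frac\alpha2$ and $\frac{l+\alpha}2$. In the cases below $\varphi$ has a positive zero, which we take as $\tau$. It is simple, so it depends smoothly on $\alpha$. Put
$$
P(T)=(\beta\varphi+2T\mu)^2+4T\mu^2,\qquad p=P(\tau)^{-1/2}s^\alpha\varphi(T)\chi_\cC .
$$
Then $|\nabla p|=s^{\alpha-1}$ on $\Gamma$, and in $\cC$
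\begin{equation}\label{RP}
|\nabla p-p\nabla\log s^{2-k}|^2=s^{2\alpha-2}\,\frac{P(T)}{P(\tau)} .
\end{equation}
Differentiate $P$ and use \eqref{ode} to replace the term $8T(1+T)\mu\mu'$. This gives
\begin{equation}\label{Pprime}
P'=-4(l-1-\alpha T)\mu^2-2\beta\varphi\,\big((k-4)\mu-2T\mu'\big).
\end{equation}

Finally, put
$$
N=\max(s,t/\sqrt\tau),\qquad h=1-\min(T/\tau,\tau/T)\in[0,1].
$$
As functions of $z$, these are the same for the two phases. Indeed,
$$
N=\max(|z_1|,|z_2|),\qquad h=1-\min(|z_1|,|z_2|)^2/N^2 .
$$

\begin{theorem}[Singular minima]\label{seven}
There is $\alpha\in(0,1)$ with the following property. For every $n\ge7$ there are constant matrices $A_\pm$, with $\cK<8$, such that:
\begin{enumerate}
\item[(i)] If $Q=0$ and $f_\pm=0$, then \eqref{P} has a nonzero local minimum that is homogeneous of degree $\alpha$.
\item[(ii)] For every constant $Q>0$, there is a local minimum near $0$ with $u(0)=0$ and $\sup_{B_r}|u|\ge cr^\alpha$. Its sources satisfy $f_-=0$, $\omega_f(r)\le Cr^{1-\alpha}$, and $f_+\in L^q$ for some $q>7$.
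\end{enumerate}
In both cases $D_A$, $D_Q$ and $D_f$ are bounded, and $u\notin C^{0,\alpha'}$ near $0$ for any $\alpha'>\alpha$.
\end{theorem}

\begin{proof}
It suffices to take $n=7$. We use $(k,l)=(3,4)$ for the positive phase and $(k,l)=(4,3)$ for the negative one. We first work with $\alpha=1$ and $Q=0$, and then perturb. All decimals below are exact.

Take $\psi=\psi_0/r$, where
$$
\psi_0=\frac1{s(r+s)}\ \text{ for }(3,4),\qquad\psi_0=\frac1{s^2}\ \text{ for }(4,3).
$$
Each $\psi_0$ is harmonic in $\{s>0\}$. In the first case, $s\psi_0=1/(r+s)$ is harmonic in $(s,y)\in(0,\infty)\times\R^4$. The function $\psi$ is the Kelvin transform of $\psi_0$, so it is harmonic too. Let $R_0=|\nabla p-p\nabla\log\psi_0|^2$. Only the radial components of the two vectors differ, and they are $3p/r$ and $4p/r$. Hence
$$
R=R_0+7p^2/r^2 .
$$

\smallskip
\emph{Step 1. In both cases $R\ge1+c_0h+0.36h^2$ in $\cC$, with $c_0>0$.}

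For $(3,4)$ we have $\varphi=1-T/4$, $\tau=4$ and $p=(4s^2-t^2)/(\sqrt{80}\,s)$. Put $\sigma=s/r\in[1/\sqrt5,1]$, so that $5\sigma^2-1=4\sigma^2h$. Then $\sqrt{80}\,p/\psi_0=r^3(5\sigma^2-1)(1+\sigma)$, and
\begin{align*}
R_0&=\frac{9(1+\sigma)(5\sigma^2-1)^2+(1-\sigma)(15\sigma^2+10\sigma-1)^2}{80\sigma^2(1+\sigma)}\\
&=1+h\,\frac{12\sigma^2h+6\sigma-2}{10(1+\sigma)}\ \ge\ 1+0.03h+0.12h^2 .
\end{align*}
Also $7p^2/r^2=1.4\,\sigma^2h^2\ge0.28h^2$. This proves the bound for $(3,4)$.

For $(4,3)$, the distribution $\pi$ has mean $\frac15$. So \eqref{euler} gives $\mu(0)=\frac12$ and $0<\mu'\le\frac1{20}$. Hence $\varphi$ is concave, and for $T>0$
$$
1-\frac T2-\frac{T^2}{40}\le\varphi<1-\frac T2 .
$$
It follows that $1.8<\tau<2$, and that $\varphi\ge h$ on $[0,\tau]$. On that interval, \eqref{Pprime} gives
$$
-P'=4(2-T)\mu^2-12T\varphi\mu'\ge(2-T)(1-0.3T).
$$
Since $P(0)=9$, we get $P(\tau)\le9-0.7\int_0^1(2-T)\,dT<8$. We also get
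$$
P(T)-P(\tau)\ge0.4(2-\tau)\tau h+0.2\tau^2h^2 .
$$
By \eqref{RP},
$$
R=\frac1{P(\tau)}\Big(P(T)+\frac{7\varphi^2}{1+T}\Big)\ge1+c_0h+\frac18\Big(0.648+\frac73\Big)h^2 .
$$
The last coefficient exceeds $0.36$.

\smallskip
\emph{Step 2. There are fields $Y,Z$ satisfying \eqref{bc} and \eqref{ric}, with $|Y|^2\le1+0.36h^2$ in $\cO$.}

Put
$$
Y=\frac{(a\,x,-b\,y)}{t\sqrt{1+\tau}},\qquad Z=\frac{(-c\,x,\ d\,y)}{t^2},
$$
where $a,b,c,d$ are given by
$$
\begin{array}{c|cccc}
(k,l)&a&b&c&d\\ \hline
(3,4)&\tau+0.4h&1+1.6h&4.2&1+1.5h\\
(4,3)&\tau&1+\frac\tau2h&2\tau-1&1+(\frac32\tau-1)h
\end{array}
$$
On $\Gamma$ we have $Y=\nu$. The quantities $-t\sqrt{1+\tau}\,Z\cdot\nu$ and $-t\sqrt{1+\tau}\,\partial_\nu\log\psi$ equal $5.2$ and $3+\sqrt5$, respectively, in the first case. In the second case both equal $2\tau$. So \eqref{bc} holds.

In $\cO$ we have $x\cdot\nabla_xh=-2(1-h)=-y\cdot\nabla_yh$ and $s^2=(1-h)t^2/\tau$. Therefore
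$$
t\sqrt{1+\tau}\,(\dv Y+Y\cdot Z)=L,\qquad t^2(\dv Z+|Z|^2)=-S,
$$
where, with primes denoting derivatives in $h$,
\begin{align*}
L&=ka-(l-1)b-2(1-h)(a'+b')-(1-h)ac/\tau-bd,\\
S&=kc-(l-2)d-2(1-h)d'-(1-h)c^2/\tau-d^2 .
\end{align*}

For $(3,4)$, where $\tau=4$, we find
\begin{gather*}
L=-0.2+1.08h-1.98h^2,\qquad S=2.19+1.41h-2.25h^2,\\
|Y|^2=1+0.36h^2-0.008h^3 .
\end{gather*}
The polynomial $L$ has negative discriminant, so $L<0$. The polynomial $S$ is concave and positive at $h=0$ and $h=1$.

For $(4,3)$, where $1.8<\tau<2$, we find
$$
L=\tau-2-\frac\tau2\Big(\frac32\tau-1\Big)h^2<0,\qquad|Y|^2=1+\frac{\tau^2h^2}{4(1+\tau)}\le1+\frac{h^2}3 .
$$
Again $S$ is concave in $h$, and
$$
S(0)=\tau-\frac1\tau>0,\qquad S(1)=\frac{(2-\tau)(9\tau-8)}4>0 .
$$
Thus in both cases $L<0<S$ on $[0,1]$.

\smallskip
\emph{Step 3. Perturbation.}

Now let $\alpha$ be close to $1$. Take the corresponding $\tau_\pm$ and $p_\pm$. Keep the formulas for $\psi_\pm$, $Y_\pm$ and $Z_\pm$, but multiply $Y_\pm$ by $N^{\alpha-1}$. Then multiply $p_+$ and $Y_+$ by
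$$
\Theta=\sqrt{1+\vartheta},\qquad\vartheta=QN^{2-2\alpha}.
$$
Note that $\nabla\Theta=(1-\alpha)\vartheta\,\Theta^{-1}\nabla N/N$, and that $N$ is smooth on each side of $\Gamma$, away from $0$. So, after division by a power of $N$, every quantity in \eqref{bc}, \eqref{ric} and \eqref{match} is a smooth function of $(h,\alpha,\vartheta)$, with $h\in[0,1]$.

The equality in \eqref{bc} holds by construction. The inequality in \eqref{bc} is strict at $\alpha=1$ for $(3,4)$, and it is an identity for every $\tau$ for $(4,3)$. The inequalities \eqref{ric} are strict at $(\alpha,\vartheta)=(1,0)$. So all of these hold for $(\alpha,\vartheta)$ near $(1,0)$.

On $\Gamma$ we have $R_+=|Y_+|^2=N^{2\alpha-2}+Q$ and $R_-=|Y_-|^2=N^{2\alpha-2}$. Hence the quotients
$$
\frac{R_+-Q-|Y_-|^2}{h\,N^{2\alpha-2}}\quad\text{and}\quad\frac{R_-+Q-|Y_+|^2}{h\,N^{2\alpha-2}}
$$
are continuous in $(h,\alpha,\vartheta)$ up to $h=0$. By Steps 1 and 2, they are at least $c_0$ at $(\alpha,\vartheta)=(1,0)$. So \eqref{match} also holds near $(1,0)$.

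Fix $\alpha<1$ close enough to $1$, so that also $\tau_+\tau_-<8$. If $Q=0$, then $\vartheta=0$, and Lemma \ref{glue} applies in every ball. This proves (i). If $Q>0$, then $\vartheta$ is small near the origin, and Lemma \ref{glue} applies in a small ball. The source satisfies $|f_+|\le CN^{\alpha-2}\vartheta\le CN^{-\alpha}$. Therefore $\omega_f(r)\le Cr^{1-\alpha}$, and $f_+\in L^q$ for $q<7/\alpha$. This proves (ii).
\end{proof}

We finish by showing that $\eps_*$ must depend on the dimension, and that no H\"older exponent works in all dimensions, even for small jumps.

\begin{theorem}[High dimensions]\label{high}
Let $\eps>0$. For all large $n$, there are constant matrices with $\cK\le1+\eps$ for which \eqref{P}, with $Q=0$ and $f_\pm=0$, has a nonzero local minimum that is homogeneous of degree $\alpha\in(0,\eps)$.
\end{theorem}

\begin{proof}
Take $k=l$ and $\tau_\pm=\tau=\sqrt{1+\eps}$, and use the same data for both phases. Define $\alpha>0$ by requiring that $\alpha(\alpha+2k-2)$ be the first Dirichlet eigenvalue of $\cC\cap S^{2k-1}$. The eigenfunction is invariant under $O(k)\times O(k)$. So it is given by the regular solution $\varphi$ of \eqref{ode}, and $\varphi(\tau)=0$.

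In the Rayleigh quotient, use a fixed Lipschitz function of $T$ that equals $1$ for $T\le(1+\tau)/2$ and $0$ for $T\ge\tau$. Its gradient on the sphere is bounded independently of $k$. By the law of large numbers, the normalized measure of $\{T>(1+\tau)/2\}$ tends to $0$ as $k\to\infty$. Hence $\alpha\to0$. Take $k$ so large that $\alpha<\min(\eps,1)$ and $k\ge2\tau+4$.

Let $\psi=s^{2-k}$. For $T\le\tau$, \eqref{euler} gives
$$
2T\mu'\le(k-4+\alpha)\frac{T}{1+T}\,\mu\le(k-4)\mu .
$$
So $P'<0$ by \eqref{Pprime}. By \eqref{RP}, $R\ge N^{2\alpha-2}$ in $\cC$.

In $\cO$, put
$$
Y=N^{\alpha-1}\frac{(\tau x,-y)}{t\sqrt{1+\tau}},\qquad Z=\nabla\log\psi=-(k-2)\frac x{s^2}.
$$
Then \eqref{bc} holds, $\dv Z+|Z|^2=0$ and $|Y|^2\le N^{2\alpha-2}$. Moreover,
$$
\dv Y+Y\cdot Z=\frac{N^{\alpha-1}}{t\sqrt{1+\tau}}\,(2\tau+2-\alpha-k)\le0 .
$$
So Lemma \ref{glue} applies in every ball of $\R^{2k}$. Odd dimensions are obtained by adding a variable.
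\end{proof}

\end{document}
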